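\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
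\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\Knum}{K_{\mathrm{num}}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\nil}{\mathrm{nil}}
\DeclareMathOperator{\SF}{SF}
\DeclareMathOperator{\Mot}{Mot}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Grad}{Grad}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Imm}{Im}
\newcommand{\Step}[2]{\par\smallskip\noindent\textbf{Step #1.} \emph{#2}\par\smallskip}

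\title{\bf Universal invariants of semistable objects on K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Y.~Toda proved D.~Joyce's conjecture that the motivic invariants counting Bridgeland semistable objects on a K3 surface or an abelian surface do not depend on the stability condition. His theorem concerns multiplicative invariants for which all general linear groups are invertible. In this paper we remove these hypotheses. For every numerical class, we show that the moduli stacks for any two generic stability conditions are equal modulo the cut and paste relations alone. For K3 surfaces and classes of positive square, the resulting invariant determines the Mukai lattice together with the Mukai vector, and conversely. We also give a sharp bound for the denominators of the original invariants, valid for every motivic measure.
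\end{abstract}

\section{Introduction}
This paper is concerned with the main theorem of Toda~\cite{To}, which proves \cite[Conjecture 6.25]{Jo4}. We show that the invariance it asserts holds for the universal additive invariant of Artin stacks.

\subsection{Joyce's conjecture}
Let $X$ be a complex projective K3 surface or an abelian surface. We write $D(X)$ for its bounded derived category, $\Knum(X)$ for the numerical Grothendieck group with its Euler form $\chi$, and $\Stab^*(X)$ for the component of the space of stability conditions found by Bridgeland~\cite{Br}. Take $0\neq v\in \Knum(X)$ and $\sigma=(Z,\cP)\in\Stab^*(X)$. If $Z(v)\in\RR_{>0}e^{i\pi\phi}$, let $\cM^v(\sigma)$ be the stack of objects of $\cP(\phi)$ of class $v$. It is an Artin stack of finite type by \cite[Theorem 1.4]{To}. If $Z(v)=0$, we put $\cM^v(\sigma)=\emptyset$.

Let $\Lambda$ be a commutative $\QQ$-algebra and consider a ring homomorphism
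\begin{equation}\label{ups}
\Upsilon\colon K(\Var/\CC)\longrightarrow\Lambda,\qquad l=\Upsilon(\mathbb{A}^1)\text{ and all } l^k-1\ (k\ge1) \text{ invertible}.
\end{equation}
It extends to stacks by the rule $\Upsilon([Y/\GL_n])=\Upsilon(Y)/\Upsilon(\GL_n)$. The invariant studied in \cite{To} is
\begin{equation}\label{J}
J^v(\sigma)=\sum_{v_1+\dots+v_n=v} l^{-\sum_{i<j}\chi(v_j,v_i)}\,\frac{(-1)^{n-1}(l-1)}{n}\prod_{i=1}^n\Upsilon(\cM^{v_i}(\sigma)),
\end{equation}
where the $v_i$ are classes of non-zero objects of $\cP(\phi)$.

\begin{thm}[{\cite[Theorem 1.2]{To}}]\label{toda}
The element $J^v=J^v(\sigma)$ is independent of $\sigma$. If $v$ is the class of a sheaf, it equals the analogous invariant for Gieseker stability.
\end{thm}

The hypotheses in (\ref{ups}) are used throughout the proof, where Harder--Narasimhan strata are replaced by products. They also lose information. For example, there are non-isomorphic K3 surfaces on which every such $\Upsilon$ takes the same value~\cite{HaL}, \cite{IMOU}.

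\subsection{Universal invariants}
Let $\SF(\CC)$ be the abelian group generated by Artin stacks of finite type over $\CC$ with affine diagonal, subject only to the relations
\begin{equation}\label{cut}
[\cX]=[\cZ]+[\cX\setminus\cZ],\qquad \cZ\subset\cX\text{ closed}.
\end{equation}
This is an integral form of Joyce's space of stack functions on a point~\cite{Jo5}. Every additive invariant of such stacks, with values in any abelian group, factors through it.

To include stability conditions lying on walls, take $\theta\in\Hom(\Knum(X),\RR)$ with $\theta(v)=0$. Let
$$\cM^v(\sigma,\theta)\subset\cM^v(\sigma)$$
consist of the objects $E$ such that $\theta(E')\le0$ for all subobjects $E'\subset E$ in $\cP(\phi)$. As $E$ ranges over $\cM^v(\sigma)$, only finitely many classes $[E']\notin\QQ v$ occur. We call $\theta$ \emph{general} if it vanishes on none of them. We call $\sigma$ \emph{$v$-generic} if no such class occurs, and in this case $\cM^v(\sigma,\theta)=\cM^v(\sigma)$. For an ample divisor $h$ we define $\hat\cM^v(h,\theta)$ in the same way, using $h$-Gieseker semistable sheaves and their subsheaves with the same reduced Hilbert polynomial. Our main result is the following.

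\begin{thm}[Theorems \ref{indep} and \ref{gies}]\label{main}
Let $X$ be a K3 surface or an abelian surface, and $v\neq0$.

(i) For general $\theta$, the class
$$\bI^v=[\cM^v(\sigma,\theta)]\in\SF(\CC)$$
depends neither on $\theta$ nor on $\sigma\in\Stab^*(X)$. In particular $[\cM^v(\sigma)]=[\cM^v(\tau)]$ in $\SF(\CC)$ whenever $\sigma$ and $\tau$ are $v$-generic.

(ii) If $v$ is the class of a sheaf, then $\bI^v=[\hat\cM^v(h,\theta)]$ for every ample $h$ and general $\theta$.
\end{thm}

For very general $\sigma$, the terms $\Upsilon(\cM^{v_i}(\sigma))$ in (\ref{J}) are the images of the $\bI^{v_i}$, so the new invariants determine the old ones. Theorem~\ref{main} also applies to counts which are not weighted by automorphisms. For instance, for each $e$ the isomorphism classes of semistable objects $E$ of class $v$ with $\dim\End(E)=e$ define an element of $K(\Var/\CC)$. This element is the same for all $v$-generic $\sigma$.

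\subsection{Comparison with the motivic invariants}
Theorem~\ref{toda} implies that $J^v$ is invariant under the autoequivalences preserving $\Stab^*(X)$. For $\bI^v$ we can also prove a converse. Let $\widetilde H(X,\ZZ)$ be the Mukai lattice with its Hodge structure, and $v^2=-\chi(v,v)$.

\begin{thm}[Section \ref{sec:torelli}]\label{torelli}
Let $X,X'$ be K3 surfaces and let $v,v'$ be classes of positive square on them, not necessarily primitive. Then $\bI^v=\bI^{v'}$ if and only if there is a Hodge isometry $\widetilde H(X,\ZZ)\to\widetilde H(X',\ZZ)$ which takes $v$ to $v'$.
\end{thm}

Our method also shows how much of the localization in (\ref{ups}) is needed to write down $J^v$. Let $d(v)$ be the positive generator of the ideal $\{\chi(u,v)\mid u\in\Knum(X)\}\subset\ZZ$.

\begin{thm}[Section \ref{sec:poles}]\label{poles}
Let $X$ be a K3 surface or an abelian surface, and $v\ne0$. There is an element $P^v\in K(\Var/\CC)[\LL^{-1}]\otimes\QQ$, where $\LL=[\mathbb A^1]$, such that for every $\Upsilon$ as in (\ref{ups}),
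$$(1+l+\dots+l^{d(v)-1})\,J^v=\Upsilon(P^v).$$
\end{thm}

In particular $J^v$ has no pole at $l=1$. The denominator is attained in Example~\ref{sharp}.

\subsection{Related works and idea of the proof}
Much is now known about the cohomological realizations of $J^v$. Maulik and Thomas~\cite{MT} proved the multiple cover formula for the Euler characteristic invariants of local K3 surfaces. At the level of Hodge structures, there are the integrality theorem of Davison, Hennecart and Schlegel Mejia~\cite{DHS} and the $\chi$-independence theorem of Davison, Hennecart, Kinjo, Schiffmann and Vasserot~\cite{DHKSV}. The former settles the question about poles raised in \cite[Remark 5.11]{To} for Poincar\'e polynomials. Theorem~\ref{poles} settles it for all $\Upsilon$.

For primitive $v$ on a K3 surface, Bayer and Macr\`\i~\cite{BM} proved that the coarse moduli spaces for generic stability conditions are birational. One can then compare their classes in $K(\Var/\CC)$ by combining Huybrechts' deformation theorem~\cite{Hu} with the specialization map of Nicaise and Shinder~\cite{NS}. That argument concerns smooth projective varieties. Theorem~\ref{main} concerns the singular stacks themselves, with all strictly semistable objects and their automorphism groups.

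We compare the two sides of a wall fiber by fiber over the good moduli space on the wall. By Davison's local structure theorem~\cite{Da}, the geometric fibers are stacks of nilpotent modules over preprojective algebras, and transposition exchanges the two stabilities. This is not enough. We need the fibers over non-closed points, which are twisted by Brauer classes, and transposition inverts these classes.

Instead we use the Hamiltonian flow of $\log f$, for suitable semi-invariants $f$, to move the semistable part of the zero level of a moment map to a non-zero level. There every point is semistable. This construction is compatible with twisting, and an induction on stabilizers then isolates the nilpotent locus. The idea of comparing two levels of the moment map by means of the scaling action is due to Nakajima~\cite[Appendix]{CBV}; see also Wyss~\cite{Wy}.

\subsection*{Convention}
All fields have characteristic zero. Stacks are of finite type over a field and have affine diagonal. Good moduli spaces~\cite{Al} and base spaces are separated algebraic spaces of finite type over a field. A point $x$ of such a space need not be closed, and $k(x)$ is its residue field. Reductive groups need not be connected.

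\section{Generalities on stack functions}

\subsection{Grothendieck groups}
For a base $S$, let $\SF(S)$ be the abelian group generated by stacks of finite type over $S$ modulo (\ref{cut}). Note that $[\cX]=[\cX_{\red}]$. We also put
$$\Mot(S)=K(\Var/S)[\LL^{-1},(\LL^k-1)^{-1}:k\ge1].$$
Every stack is stratified by quotients $[Y/\GL_n]$, and sending such a quotient to $[Y]/[\GL_n]$ defines a homomorphism $\SF(S)\to\Mot(S)$; see \cite{Jo5}, \cite{Ek}.

\begin{lem}\label{point}
(i) An element of $\SF(S)$ vanishes if its pull-back to $\SF(k(x))$ vanishes for every $x\in S$.

(ii) An element of $\Mot(S)$ lies in the image of $K(\Var/S)[\LL^{-1}]$ if the same holds for its pull-back to $k(x)$ for every $x\in S$.
\end{lem}
\begin{proof}
Let $F(S)$ be any of the three groups involved. For $U\subset S$ open we have $F(S)=F(U)\oplus F(S\setminus U)$. If $S$ is an integral scheme with generic point $\eta$, then $F(k(\eta))=\varinjlim_U F(U)$, because finitely many stacks, closed immersions and isomorphisms spread out from $\eta$. So each assertion holds over a non-empty open subset, and we conclude by noetherian induction.
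\end{proof}

The same spreading out, applied to $Y$ for each stratum $[Y/\GL_n]$, gives the following. If $\cZ'\to\cZ$ is representable and its fiber over every field-valued point is an affine space of dimension $r$, then
\begin{equation}\label{aff}
[\cZ']=\LL^r[\cZ]\quad\text{in }\Mot(S).
\end{equation}
This relation is not available in $\SF(S)$, and we use it only in Section~\ref{sec:poles}.

\subsection{Semistable loci}
Let $\pi\colon\cX\to M$ be a good moduli space and $\cL$ a line bundle on $\cX$. We denote by $\cX^{\cL}\subset\cX$ the open substack of points at which $\pi^*\pi_*\cL^n\to\cL^n$ is surjective for some $n>0$. The functor $\pi_*$ is exact and commutes with base change on $M$ \cite[Section 4]{Al}. Hence the formation of $\cX^{\cL}$ commutes with base change on $M$ and with restriction to closed substacks.

Suppose that $\cX=[Y/G]$ over an algebraically closed field, with $Y$ affine and $G$ reductive, and that $\cL$ comes from a character $\rho$. Our convention is that sections of $\cL$ are functions with $f(gp)=\rho(g)f(p)$. The Hilbert--Mumford criterion \cite[Proposition 2.5]{Ki} says that
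\begin{equation}\label{HM}
p\in\cX^{\cL}\iff\langle\rho,\gamma\rangle\ge0\text{ for all }\gamma\colon\Gm\to G\text{ such that }\lim_{s\to0}\gamma(s)p\text{ exists}.
\end{equation}

\section{Semistable loci in symplectic stacks}
The aim of this section is Theorem~\ref{flop}, which does not involve surfaces.

\subsection{Linear models}
\begin{defi}
A \emph{symplectic datum} over a field $k$ is a pair $(\cG,\cV)$. Here $\cG$ is a gerbe over $k$ such that $\cG_{\bar k}\cong BG$ with $G$ reductive, and $\cV$ is a vector bundle on $\cG$ with a non-degenerate alternating form $\omega\colon\bigwedge^2\cV\to\cO_\cG$.
\end{defi}

Over $\bar k$, the bundle $\cV$ is a symplectic representation $V$ of $G$. Its moment map $\mu\colon V\to\fg^*$ and the derivative of $\mu$ are given by
\begin{equation}\label{mom}
\langle\mu(p),a\rangle=\tfrac12\omega(ap,p),\qquad \langle d\mu_p(e),a\rangle=\omega(ap,e).
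\end{equation}
Let $N\subset\mu^{-1}(0)$ be the closed subscheme cut out by the invariants of positive degree. The stacks $[N/G]\subset[\mu^{-1}(0)/G]$ descend to closed substacks
$$\cN\subset\cY$$
of the total space of $\cV$, because $\mu$ and the grading are defined over $k$. The stack $\cY$ has an affine good moduli space, and $\cN$ is the fiber over its origin.

Two stacks are \emph{piecewise isomorphic} if they have finite stratifications whose reduced strata are isomorphic in pairs.

\begin{prop}\label{flow}
For every line bundle $\cL$ on $\cG$, the stacks $\cY^{\cL}$ and $\cY^{\cL^{-1}}$ are piecewise isomorphic over $k$.
\end{prop}
\begin{proof}
Let $\rho$ be the character of $\cL$ and $\lambda=d\rho\in(\fg^*)^G$. The equation $\mu=\lambda$ defines a closed substack $\cY_\lambda$ of $\cV$ over $k$. We show that both stacks are piecewise isomorphic to $\cY_\lambda$.

\Step{1}{A stratification of the semistable locus.}
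Put $S_{n,d}=H^0(\cG,\mathrm{Sym}^d\cV^*\otimes\cL^n)$ for $n,d\ge0$. The bigraded $k$-algebra $S=\bigoplus S_{n,d}$ is finitely generated since $G$ is reductive. Choose generators $f_i\in S_{n_i,d_i}$ of $S$ over $\bigoplus_dS_{0,d}$, with $n_i>0$ and
$$d_1/n_1\le d_2/n_2\le\dots\le d_r/n_r .$$
A monomial in $f_i,\dots,f_r$ with a homogeneous coefficient has bidegree $(n,d)$ with $d\ge nd_i/n_i$. Therefore
\begin{equation}\label{slope}
S_{n,d}\subset(f_1,\dots,f_{i-1})\quad\text{if } d<nd_i/n_i .
\end{equation}
The semistable locus $\cV^{\cL}$ is the disjoint union of the locally closed substacks
$$\cZ_i=\{f_1=\dots=f_{i-1}=0,\ f_i\ne0\}.$$

\Step{2}{A vector field on each stratum.}
On $\{f_i\neq0\}$ define a vector field $\xi$, relative to $\cG$, by
$$\omega(-,\xi)=\frac{df_i}{n_if_i}.$$
It is defined over $k$, and we may check its properties over $\bar k$. There it is a $G$-invariant derivation of degree $-2$ of $\bar k[V][f_i^{-1}]$. Since $df_i(ap)=n_i\langle\lambda,a\rangle f_i(p)$ for $a\in\fg$, formula (\ref{mom}) gives
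\begin{equation}\label{ximu}
\xi(\mu)=\lambda .
\end{equation}
For $j<i$, the function $f_i\,\xi(f_j)$ is a polynomial semi-invariant of bidegree $(n_i+n_j,d_i+d_j-2)$. By (\ref{slope}) it lies in $(f_1,\dots,f_{i-1})$. Hence $\xi$ induces a derivation of the graded $G$-algebra
$$R_i=\bar k[V][f_i^{-1}]/(f_1,\dots,f_{i-1}).$$

\Step{3}{The derivation $\xi$ of $R_i$ is locally nilpotent.}
Since $G$ is reductive, a homogeneous invariant of $R_i$ is the image of some $g/f_i^m$ with $g\in S_{mn_i,d}\otimes\bar k$. If its degree $d-md_i$ is negative, it vanishes by (\ref{slope}). Thus $R_i^G$ is non-negatively graded. Each isotypic component of $R_i$ is a finitely generated $R_i^G$-module, so its degrees are bounded below. As $\xi$ preserves the isotypic components and lowers degrees, it is locally nilpotent.

\Step{4}{Conclusion.}
By Step 3, $\exp(c\xi)$ is an automorphism of $\cZ_i$ over $\cG$ for each $c\in k$. By (\ref{ximu}) it maps $\cZ_i\cap\{\mu=0\}$ isomorphically onto $\cZ_i\cap\{\mu=c\lambda\}$. Taking $c=1$, we see that $\cY^{\cL}$ is piecewise isomorphic to $\cY_\lambda^{\cL}$. The same argument for $\cL^{-1}$, with $c=-1$, shows that $\cY^{\cL^{-1}}$ is piecewise isomorphic to $\cY_\lambda^{\cL^{-1}}$.

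Finally suppose that $\mu(p)=\lambda$ and that $q=\lim_{s\to0}\gamma(s)p$ exists. Then $\mu(q)=\lambda$ and $\gamma$ fixes $q$. Writing $\dot\gamma\in\fg$ for the derivative of $\gamma$, we get
$$\langle\rho,\gamma\rangle=\langle\mu(q),\dot\gamma\rangle=\tfrac12\omega(\dot\gamma q,q)=0.$$
By (\ref{HM}) we have $\cY_\lambda^{\cL}=\cY_\lambda=\cY_\lambda^{\cL^{-1}}$.
\end{proof}

\subsection{Fibers over non-closed points}
Let $\cX\to M$ be a good moduli space, $x\in M$ and $k=k(x)$. The fiber $\cX_x$ is a closed substack of the base change $\cX_k$. It has a unique closed point, whose residual gerbe $\cG_x$ is a gerbe over $k$ with reductive geometric stabilizer $G$~\cite{Al}. Let $\cV_x$ be the dual of the conormal sheaf of $\cG_x$ in $\cX_k$. It is a vector bundle on $\cG_x$, and its geometric fiber $V$ is the space of first order deformations of the closed point.

\begin{defi}\label{locsymp}
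We call $\cX$ \emph{locally symplectic} if for every $x\in M$ the bundle $\cV_x$ has a symplectic form, defined over $k=k(x)$, such that the following hold over $\bar k$.
\begin{itemize}
\item[(a)] A vector $e\in V$ extends to a second order deformation if and only if $\mu(e)=0$.
\item[(b)] The closed point over $x$ in $\cX_{\bar k}$ and the origin of $[\mu^{-1}(0)/G]$ have a common \'etale neighborhood, which is pulled back from an \'etale neighborhood in each of the two good moduli spaces.
\end{itemize}
\end{defi}

\begin{prop}\label{fiber}
Let $\cX$ be locally symplectic and let $\cN$ be attached to the datum $(\cG_x,\cV_x)$. Then there is an isomorphism $(\cX_x)_{\red}\cong\cN_{\red}$ over $k(x)$ which is the identity on $\cG_x$.
\end{prop}
\begin{proof}
Write $\cF=\cX_x$ and $\cG=\cG_x$, and let $\cI\subset\cO_\cF$ be the ideal of $\cG$. By (b) we have $\cF_{\bar k}\cong[N/G]$.

\Step{1}{There is an affine retraction $r\colon\cF\to\cG$.}
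The cotangent complex of $\cG$ over $k$ is the coadjoint bundle in degree one. So the obstruction to extending a retraction from one infinitesimal neighborhood of $\cG$ to the next lies in $H^2(\cG,\fg\otimes\cI^n/\cI^{n+1})$, and the extensions are classified by the corresponding $H^1$. Both groups vanish as $G$ is reductive. Hence there is a compatible system of retractions, unique up to isomorphism.

The good moduli space of $\cF$ is $\Spec k$, and every coherent sheaf on $\cG$ is locally free. By \cite[Theorem 1.6]{AHR}, $\cF$ is therefore coherently complete along $\cG$. By Tannaka duality~\cite{HR}, morphisms $\cF\to\cG$ are then equivalent to compatible systems of morphisms from the infinitesimal neighborhoods. This gives $r$. By uniqueness over $\bar k$, the map $r_{\bar k}$ is isomorphic to the projection $[N/G]\to BG$. In particular $r$ is affine.

\Step{2}{The stack $\cF$ is isomorphic to the normal cone of $\cG$ in $\cF$.}
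Put $\cR=r_*\cO_\cF$ and $\gr\cR=\bigoplus_n\cI^n/\cI^{n+1}$. Over $\bar k$, both augmented algebras are isomorphic to the graded algebra $\bar k[N]$. Its isotypic components are finite dimensional, because $\bar k[N]^G=\bar k$.

Consider the homomorphisms of augmented algebras $\gr\cR\to\cR$ which induce the identity on $\cI/\cI^2$. They are isomorphisms, since the $\cI$-adic filtration is finite on each isotypic component. They form a closed subscheme of the finite dimensional $k$-vector space $\Hom_\cG(\cI/\cI^2,r_*\cI)$, and this subscheme has a $\bar k$-point. It is a torsor under the group of augmented automorphisms of $\gr\cR$ which induce the identity on $\cI/\cI^2$. That group is unipotent, so the torsor has a $k$-point.

\Step{3}{Identification of the normal cone.}
The normal cone of $\cG$ in $\cF$ is a closed substack of $\cV_x$. For the model $[\mu^{-1}(0)/G]$ at its origin, the corresponding cone is $N$. Its points are the tangent vectors which extend to second order and whose orbit closure contains $0$. By (b), this description holds for $\cX$ as well. By (a), the normal cone and $\cN$ have the same geometric points in $\cV_x$.
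\end{proof}

The next lemma is the usual symplectic slice argument; compare \cite[Section 4]{CB}.

\begin{lem}\label{slice}
For every symplectic datum, the stack $\cY$ is locally symplectic.
\end{lem}
\begin{proof}
Let $y$ be a point of the good moduli space. Let $p\in\mu^{-1}(0)$ be a geometric point over $y$ with closed orbit, and let $H$ be its stabilizer, which is reductive. By (\ref{mom}), $d\mu_p$ has kernel $(\fg p)^\perp\supset\fg p$ and image $\fh^\perp$. Thus $\cV_y$ is the middle cohomology of the complex $\fg\to\cV\to\fg^*$ on $\cG_y$. It inherits a symplectic form over $k(y)$, and its geometric fiber is $W=(\fg p)^\perp/\fg p$. Let $\mu_H$ be the moment map of $W$. A vector $w\in(\fg p)^\perp$ extends to second order if and only if $\mu(w)$ lies in the image of $d\mu_p$. This means $\mu_H(w)=0$, which proves (a).

Choose an $H$-stable decomposition $V=\fg p\oplus W\oplus C$, where $W\subset(\fg p)^\perp$ and $C$ is isotropic and orthogonal to $W$. Choose also an $H$-stable complement $\mathfrak m$ of $\fh$ in $\fg$. By Luna's theorem~\cite{Lu}, $\Sigma=p+W+C$ is an \'etale slice at $p$. On $\Sigma$, the $\fh^*$-component of $\mu(p+w+c)$ is $\mu_H(w)$. The derivative at $p$ of the $\mathfrak m^*$-component vanishes on $W$ and maps $C$ isomorphically onto $\mathfrak m^*$. So the zero locus of this component in $\Sigma$ projects $H$-equivariantly to $W$, and the projection is \'etale at $p$. The inverse image of $\mu_H^{-1}(0)$ is $\Sigma\cap\mu^{-1}(0)$. Now (b) follows from Luna's fundamental lemma~\cite{Lu}.
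\end{proof}

\subsection{Comparison of opposite semistable loci}
\begin{thm}\label{flop}
Let $\cX$ be locally symplectic with good moduli space $M$. For every line bundle $\cL$ on $\cX$ we have
$$[\cX^{\cL}]=[\cX^{\cL^{-1}}]\quad\text{in }\SF(M).$$
\end{thm}
\begin{proof}
Every line bundle on $\cN_{\red}$ is pulled back from $\cG$. Indeed, if it is trivial on $\cG$, a trivializing section lifts to $\cN_\red$ by reductivity. The lift vanishes nowhere, since it does not vanish at the only closed point. By Lemma~\ref{point} and Proposition~\ref{fiber}, the theorem for $\cX$ therefore follows from the equalities
\begin{equation}\label{null}
[\cN^{\cL}]=[\cN^{\cL^{-1}}]\quad\text{in }\SF(k),\qquad \cL\in\mathrm{Pic}(\cG),
\end{equation}
for the data $(\cG,\cV)=(\cG_x,\cV_x)$, $x\in M$.

We prove (\ref{null}) for all symplectic data over all fields, by induction on $(\dim G,\#\pi_0(G))$ in the lexicographic order. Replacing $\cV$ by the orthogonal complement of its invariant part does not change $\cN$. So we may assume $V^G=0$.

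The stack $\cY'=\cY\setminus\cN$ is the inverse image of an open subset of the good moduli space of $\cY$. It is locally symplectic by Lemma~\ref{slice}. Its stabilizers are those of non-zero vectors, so they are proper subgroups of $G$. (If $G$ is trivial, $\cY'$ is empty.) The induction hypothesis and the first paragraph give $[\cY'^{\,\cL}]=[\cY'^{\,\cL^{-1}}]$ in $\SF(k)$. Proposition~\ref{flow} gives $[\cY^{\cL}]=[\cY^{\cL^{-1}}]$. Subtracting, we obtain (\ref{null}).
\end{proof}

\section{Universal invariants counting semistable objects}
In this section $X$ is a K3 surface or an abelian surface. We use the following known facts.
\begin{itemize}
\item The map $\sigma\mapsto Z$ is a local homeomorphism from $\Stab^*(X)$ to $\Hom(\Knum(X),\CC)$. Objects of bounded mass have finitely many numerical classes \cite[Sections 8 and 9]{Br}.
\item The stack $\cM^v(\sigma)$ is open in the stack of complexes without negative self-extensions~\cite{To}. It has affine diagonal and a proper good moduli space. Its closed points are the direct sums of stable objects. Morphisms to it from $B\Gm$ and from $\Theta=[\mathbb A^1/\Gm]$ correspond to $\ZZ$-graded objects and to finite $\ZZ$-indexed filtrations in $\cP(\phi)$. See \cite[Section 7]{AHH} and \cite[Theorem 21.24]{BLM}.
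\item Let $E=\bigoplus_sU_s\otimes E_s$ be a closed point, with $E_s$ distinct stable objects and $U_s$ vector spaces. \'Etale locally on the good moduli spaces, $(\cM^v(\sigma),E)$ is isomorphic to the stack of modules over the preprojective algebra of the Ext quiver, pointed at the origin. This is $[\mu^{-1}(0)/G]$ for $V=\Ext^1(E,E)$ and $G=\prod_s\GL(U_s)$. See \cite[Theorem 5.11]{Da}, and also \cite{AS}.
\end{itemize}

\subsection{Local structure of the moduli stacks}
\begin{prop}\label{K3symp}
The stack $\cX=\cM^v(\sigma)$ is locally symplectic.
\end{prop}
\begin{proof}
Fix a trivialization of the canonical bundle of $X$, and let $\cE$ be the universal object. For a point $x$ of the good moduli space $M$, the bundle $\cV_x$ is the relative $\Ext^1(\cE,\cE)$ over $\cG_x$. Serre duality gives it the symplectic form $\omega(e,e')=\tr(e\circ e')$, defined over $k(x)$. At a geometric point $E$, the obstruction to extending $e$ to second order is $e\circ e\in\Ext^2(E,E)=\End(E)^*$. For $a\in\End(E)$ we have $\tr(a\circ e\circ e)=\frac12\omega([a,e],e)$. So the obstruction is $\mu(e)$, which proves (a).

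For closed $x$, condition (b) is the third fact above. For arbitrary $x$, choose a countable algebraically closed field $k_0\subset\CC$ over which $X$, the trivialization, $\cX\to M$ and $\cE$ are defined. The fields $\overline{k(x)}$ and $\CC$ are isomorphic over $k_0$, being algebraically closed of the same transcendence degree. Such an isomorphism identifies $\cX_{\overline{k(x)}}$ with $\cX$, and the geometric point given by $x$ with a closed point of $M$. So (b) holds for $x$.
\end{proof}

\begin{cor}\label{pm}
For every $\sigma$ and every $\theta$ with $\theta(v)=0$, the substacks $\cM^v(\sigma,\pm\theta)$ are open, and
$$[\cM^v(\sigma,\theta)]=[\cM^v(\sigma,-\theta)]\quad\text{in }\SF(\CC).$$
\end{cor}
\begin{proof}
Subobjects in $\cP(\phi)$ of objects of class $v$ have bounded mass. So the substacks depend only on the signs of $\theta$ on a finite set, and we may take $\theta$ rational. After scaling, $\theta=\chi(Q,-)$ for some $Q\in D(X)$. Let $\cL=\det\mathbf R\!\Hom(Q,\cE)$, a line bundle on $\cX=\cM^v(\sigma)$. For the morphism $\Theta\to\cX$ given by a filtration $E_{\ge n}$ of $E$, the weight of $\cL$ at the closed point is, up to a fixed sign,
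$$\sum_n n\,\theta(E_{\ge n}/E_{\ge n+1})=\sum_n\theta(E_{\ge n}).$$
Apply (\ref{HM}) to the fibers of $\cX\to M$, which are described by Proposition~\ref{fiber}. It shows that $\cM^v(\sigma,\pm\theta)$ are the two stacks $\cX^{\cL}$ and $\cX^{\cL^{-1}}$. Now use Theorem~\ref{flop}.
\end{proof}

\subsection{Small deformations of a stability condition}
For $\tau=(Z',\cP')$ with $Z'(v)\ne0$, put $\theta_\tau(u)=\Imm(Z'(u)/Z'(v))$.

\begin{lem}\label{near}
If $Z(v)\neq0$, then $\sigma$ has an open neighborhood $B$ such that $\cM^v(\tau)=\cM^v(\sigma,\theta_\tau)$ for all $\tau\in B$. Here the phase $\phi'$ of $Z'(v)$ is taken close to $\phi$.
\end{lem}
\begin{proof}
Put $\varepsilon=1/20$ and $\cC=\cP((\phi-3\varepsilon,\phi+3\varepsilon))$. Consider the triangles
\begin{equation}\label{tri}
E_1\longrightarrow E\longrightarrow E_2,\qquad E_1,E_2\in\cC,\quad[E]=v.
\end{equation}
The objects $E_1$ have bounded mass, hence finitely many classes. Choose $B$ so that for $\tau\in B$ the following hold: the distance between $\cP$ and $\cP'$ is less than $\varepsilon$; $|\phi'-\phi|<\varepsilon$; and $\theta_\tau(E_1)$ has the sign of $\theta_\sigma(E_1)$ whenever the latter is non-zero. Then (\ref{tri}) is a short exact sequence in both hearts $\cP((\phi-\frac12,\phi+\frac12])$ and $\cP'((\phi'-\frac12,\phi'+\frac12])$.

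Let $E\in\cP'(\phi')$ have class $v$. Then $E\in\cC$, and every triangle (\ref{tri}) satisfies $\theta_\tau(E_1)\le0$, hence $\theta_\sigma(E_1)\le0$. Taking for $E_1$ the first Harder--Narasimhan factor with respect to $\sigma$, we get $E\in\cP(\phi)$. Taking for $E_1$ the subobjects in $\cP(\phi)$, we get $E\in\cM^v(\sigma,\theta_\tau)$.

Conversely let $E\in\cP(\phi)$ have class $v$, and suppose $E\notin\cP'(\phi')$. Its Harder--Narasimhan factors with respect to $\tau$ lie in $\cC$. The first one gives a triangle (\ref{tri}) with $\theta_\tau(E_1)>0$, hence $\theta_\sigma(E_1)\ge0$. Since $E$ is $\sigma$-semistable, this forces $E_1,E_2\in\cP(\phi)$. Thus $E\notin\cM^v(\sigma,\theta_\tau)$.
\end{proof}

For small $\theta$ with $\theta(v)=0$, let $\sigma_\theta\in B$ be the deformation of $\sigma$ with central charge $Z+iZ(v)\theta$. We have $\theta_{\sigma_\theta}=\theta_\sigma+\theta$, and $\theta_\sigma$ vanishes on $\cP(\phi)$. So Lemma~\ref{near} gives
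\begin{equation}\label{pert}
\cM^v(\sigma_\theta)=\cM^v(\sigma,\theta).
\end{equation}

\subsection{Independence of the stability condition}
\begin{thm}\label{indep}
For general $\theta$, the class $[\cM^v(\sigma,\theta)]\in\SF(\CC)$ is independent of $\theta$ and of $\sigma\in\Stab^*(X)$.
\end{thm}
\begin{proof}
If $Z(v)=0$, there is no semistable object of class $v$ for any stability condition near $\sigma$. Indeed the masses of non-zero objects have a positive lower bound, locally uniformly on $\Stab^*(X)$. So the class is zero near $\sigma$. From now on assume $Z(v)\neq0$.

\Step{1}{The class does not depend on $\theta$.}
Let $\theta_0,\theta_1$ be general. By scaling we may assume that they are small. Put $\eta=\theta_1-\theta_0$ and $\theta_t=\theta_0+t\eta$. There are finitely many $t\in[0,1]$ for which $\theta_t$ is not general, and $\cM^v(\sigma,\theta_t)$ is constant on the intervals between them. For one of these values $t$, put $\tau=\sigma_{\theta_t}$. Its central charge takes the value $Z(v)$ on $v$, so $\tau_{\pm s\eta}=\sigma_{\theta_{t\pm s}}$ for small $s>0$. Applying (\ref{pert}) to $\sigma$ and to $\tau$, we obtain
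$$\cM^v(\sigma,\theta_{t\pm s})=\cM^v(\tau,\pm\eta).$$
These two stacks have the same class by Corollary~\ref{pm}. So the class does not depend on $\theta$, and we denote it by $\bI^v(\sigma)$.

\Step{2}{The function $\sigma\mapsto\bI^v(\sigma)$ is locally constant.}
Let $\tau\in B$, with $B$ as in Lemma~\ref{near}. Choose a small $\eta$, general for $\tau$, such that $\tau_\eta\in B$ and $\theta_\tau+\eta$ is general for $\sigma$. Then
$$\cM^v(\tau,\eta)=\cM^v(\tau_\eta)=\cM^v(\sigma,\theta_\tau+\eta),$$
so $\bI^v(\tau)=\bI^v(\sigma)$. The theorem follows since $\Stab^*(X)$ is connected.
\end{proof}

\begin{thm}\label{gies}
If $v$ is the class of a sheaf, $h$ is ample and $\theta$ is general, then $\bI^v=[\hat\cM^v(h,\theta)]$.
\end{thm}
\begin{proof}
Tensoring by $\cO_X(h)$ preserves $\Stab^*(X)$ and $h$-Gieseker stability. So we may assume that $h\cdot c_1(v)>0$ or that $v$ is the class of a zero dimensional sheaf. By \cite[Proposition 6.4, Lemma 6.5]{To}, there is then a $\sigma\in\Stab^*(X)$ such that $\cM^v(\sigma)$ is the stack of $h$-Gieseker semistable sheaves of class $v$. Morphisms from $\Theta$ to this stack classify filtrations in $\cP(\phi)$. They also classify filtrations by subsheaves with the same reduced Hilbert polynomial. So the two notions of subobject give the same classes, and $\cM^v(\sigma,\theta)=\hat\cM^v(h,\theta)$.
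\end{proof}

\begin{rmk}
For $v$-generic $\sigma$ and $\tau$, Theorem~\ref{indep} says that $\cM^v(\sigma)$ and $\cM^v(\tau)$ become piecewise isomorphic after taking the disjoint union with one and the same stack. We do not know whether they are piecewise isomorphic themselves. Proposition~\ref{flow} proves this for the linear models, but the proof of Theorem~\ref{flop} involves a subtraction.
\end{rmk}

\section{Comparison of invariants for different classes}\label{sec:torelli}
Here we prove Theorem~\ref{torelli}. Write $v=mv_0$ with $v_0$ primitive and $m>0$. We call $\sigma$ \emph{very general} if $Z(v)\neq0$ and $Z(u)/Z(v)\notin\RR$ for all $u\in\Knum(X)\setminus\QQ v$. Then every non-zero object of $\cP(\phi)$ has class in $\ZZ_{>0}v_0$.

Every stack over $\CC$ has a finite stratification by gerbes over reduced algebraic spaces $B_i$, with stabilizers of constant dimension $e_i$ \cite[Th\'eor\`eme 11.5]{LMB}. The sum $\sum_i[B_i]q^{e_i}$ is unchanged under refinement. So it defines a homomorphism
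$$c\colon\SF(\CC)\longrightarrow K(\Var/\CC)[q].$$
Its coefficients are the counts of isomorphism classes mentioned in the introduction.

\begin{lem}\label{lead}
Let $X$ be a K3 surface, $v^2>0$ and $\sigma$ very general. Then $c(\bI^v)$ has degree $m^2$, and its leading coefficient is the class of the moduli space $M_\sigma(v_0)$ of stable objects.
\end{lem}
\begin{proof}
The space $M_\sigma(v_0)$ is a non-empty projective hyperk\"ahler manifold \cite[Section 2]{BM}. A closed point $\bigoplus U_s\otimes E_s$ of $\cM^v(\sigma)$ satisfies $\sum\dim U_s\le m$. So its stabilizer has dimension $\sum(\dim U_s)^2\le m^2$, with equality exactly for $F^{\oplus m}$, where $F$ is stable of class $v_0$. A non-closed point has a stabilizer of smaller dimension than the closed point to which it specializes. Hence $F\mapsto F^{\oplus m}$ gives a constructible bijection from $M_\sigma(v_0)$ to the union of the $B_i$ with $e_i=m^2$. In characteristic zero such a bijection preserves classes.
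\end{proof}

\begin{proof}[Proof of Theorem \ref{torelli}]
Suppose $\bI^v=\bI^{v'}$, and write $v'=m'v_0'$ with $v_0'$ primitive and $m'>0$. By Lemma~\ref{lead}, $m=m'$, and $M_\sigma(v_0)$ and $M_{\sigma'}(v'_0)$ have the same class in $K(\Var/\CC)$. So they have the same dimension, and they are stably birational by Larsen and Lunts~\cite{LL}. Since they are not uniruled, they are birational. By a theorem of Markman (\cite[Corollary 9.9]{Ma}, see \cite[Corollary 1.3]{BM}), there is a Hodge isometry of the Mukai lattices which takes $v_0^\perp$ to $v_0'^\perp$. After a change of sign it takes $v$ to $v'$.

For the converse we use two facts from \cite[Section 2]{BM}. First, an orientation preserving Hodge isometry is induced by an equivalence $D(X)\to D(X')$ which takes $\Stab^*(X)$ to $\Stab^*(X')$. Such an equivalence identifies the moduli stacks. Second, let $\sigma_{\beta,h}$ be Bridgeland's geometric stability condition with central charge $(e^{\beta+ih},-)$. The derived dual identifies the stack of $\sigma_{\beta,h}$-semistable objects of class $(r,\ell,s)$ with the stack of $\sigma_{-\beta,h}$-semistable objects of class $(r,-\ell,s)$. The isometry $(r,\ell,s)\mapsto(r,-\ell,s)$ reverses the orientation. Every Hodge isometry is a composition of isometries of these two kinds, so $\bI^v=\bI^{v'}$ by Theorem~\ref{indep}.
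\end{proof}

\begin{exam}
The invariant $\bI^v$ is strictly finer than the collection of all $J^v$. Let $(X,h)$ be a very general K3 surface of degree $12$, and put $v=(0,0,1)$, $v'=(2,h,3)$. The generic moduli stacks are $X\times B\Gm$ and $Y\times B\Gm$, where $Y\not\cong X$ is the Fourier--Mukai partner of $X$. By \cite{HaL}, \cite{IMOU}, a power of $\LL$ annihilates $[X]-[Y]$. So $J^v=J^{v'}$ for every $\Upsilon$. On the other hand $c(\bI^v)=[X]q\neq[Y]q=c(\bI^{v'})$ by \cite{LL}.
\end{exam}

\section{Denominators of the motivic invariants}\label{sec:poles}
Here we prove Theorem~\ref{poles}. We combine Proposition~\ref{fiber} with two devices from Donaldson--Thomas theory: framing, as in Engel--Reineke~\cite{ER} and Joyce--Song~\cite{JS}, and dimensional reduction, as in Behrend--Bryan--Szendr\H{o}i~\cite{BBS}.

\subsection{Generating series}
Write $v=mv_0$ as above and put $d=d(v_0)$, so that $d(v)=md$. By Theorem~\ref{toda} we may take $\sigma$ very general. Let $\cX_j=\cM^{jv_0}(\sigma)$, all with the same phase, and let $\cX_0=\Spec\CC$. The Euler form is even, so we can put
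$$a_j=\LL^{\chi(jv_0,jv_0)/2}[\cX_j]\in\Mot(\CC),\qquad A(t)=\sum_{j\ge0}a_jt^j .$$

\begin{prop}\label{ratio}
All coefficients of $A(\LL^dt)/A(t)$ lie in the image of $K(\Var/\CC)[\LL^{-1}]$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{poles}]
Since $\chi$ is symmetric, (\ref{J}) says that $J^v$ is the image under $\Upsilon$ of the coefficient of $t^m$ in $(\LL-1)\LL^{-\chi(v,v)/2}\log A(t)$. Hence $\frac{l^{md}-1}{l-1}J^v$ is the image of the coefficient of $t^m$ in
$$\LL^{-\chi(v,v)/2}\log\frac{A(\LL^dt)}{A(t)}.$$
By Proposition~\ref{ratio}, this coefficient lifts to $K(\Var/\CC)[\LL^{-1}]\otimes\QQ$.
\end{proof}

\begin{exam}\label{sharp}
Let $X$ be a K3 surface and $v_0=[\cO_X]$. Then $d=1$ and $\cX_j=B\GL_j$. Euler's identity gives $A(\LL t)/A(t)=(1-\LL t)^{-1}$, so
$$J^{mv_0}=\frac{l^{m-m^2}}{m\,(1+l+\dots+l^{m-1})}.$$
\end{exam}

\subsection{Proof of Proposition \ref{ratio}}
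Let $m>0$ be arbitrary. The coefficient of $t^m$ is
\begin{equation}\label{coef}
b=\sum_{n\ge0}(-1)^n\sum_{\substack{j_0+\dots+j_n=m\\ j_0\ge0,\ j_1,\dots,j_n>0}}\LL^{dj_0}a_{j_0}\cdots a_{j_n}.
\end{equation}
Let $M$ be the good moduli space of $\cX_m$. The direct sum morphisms $\prod_i\cX_{j_i}\to\cX_m\to M$ lift $b$ to $\Mot(M)$. Fix $x\in M$ and put $k=k(x)$. By Lemma~\ref{point}, it suffices to show that the pull-back $b_x\in\Mot(k)$ comes from $K(\Var/k)[\LL^{-1}]$.

Let $(\cG,\cV)$ be the symplectic datum at $x$, and let $E=\bigoplus_sU_s\otimes E_s$ be the geometric point of $\cG$. Thus $G=\prod_s\GL(U_s)$ and $V=\Ext^1(E,E)$.

\Step{1}{A formula for $b_x$.}
For a stack $\cZ$, let $\Grad(\cZ)$ and $\Filt(\cZ)$ be the stacks of morphisms to $\cZ$ from $B\Gm$ and from $\Theta$. If $\cZ=[Y/G]$ over $\bar k$ with $Y$ affine, they are
$$\coprod_\gamma[Y^\gamma/L_\gamma],\qquad\coprod_\gamma[Y^{\gamma\ge0}/P_\gamma],$$
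by \cite[Section 1.4]{HL}. Here $\gamma$ runs over the conjugacy classes of cocharacters, $L_\gamma\subset P_\gamma$ are the associated Levi and parabolic subgroups, and $Y^\gamma\subset Y^{\gamma\ge0}$ are the fixed and attracting loci. We say that $\gamma$ has \emph{length} $n$ if its weights on $E$ lie in $\{0,-1,\dots,-n\}$ and each of $-1,\dots,-n$ occurs. Let $\Grad_n$ and $\Filt_n$ be the corresponding open and closed substacks. They are defined over $k$. In the formulas below, $\gamma$ runs over the cocharacters which have a length, and Galois conjugate terms are grouped together to form stacks over $k$.

For fixed $n$, the union of the stacks $\prod_i\cX_{j_i}$ in (\ref{coef}) is $\Grad_n(\cX_m)$. By Proposition~\ref{fiber}, its fiber over $x$ is $\Grad_n(\cN)$ up to nilpotents. Let $E_{(i)}$ be the summand of $E$ of weight $-i$, which has class $j_iv_0$. By Serre duality,
$$\tfrac12\sum_i\chi(E_{(i)},E_{(i)})=\dim L_\gamma-\tfrac12\dim V^\gamma .$$
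Writing $n(\gamma)$ for the length, we obtain
\begin{equation}\label{bx}
b_x=\sum_\gamma(-1)^{n(\gamma)}\,\LL^{dj_0+\dim L_\gamma-\frac12\dim V^\gamma}\,[N^\gamma/L_\gamma].
\end{equation}

\Step{2}{Framed representations with a potential.}
Choose $Q\in D(X)$ with $\chi(Q,v_0)=d$. Over $\bar k$, the class of $\mathbf R\!\Hom(Q,\cE)|_{\cG}$ in K-theory is that of the representation
$$U=\bigoplus_sU_s^{\oplus\chi(Q,E_s)},\qquad\chi(Q,E_s)>0.$$
The category of vector bundles on $\cG$ is semisimple, and distinct simple bundles have no common constituent over $\bar k$. So $U$ descends to a vector bundle on $\cG$. Note that $\dim U^{\gamma\ge0}=dj_0$.

Let $V_{\nil}\subset V$ be the set of vectors whose orbit closure contains $0$, and put
$$T=V_{\nil}\times\fg\times U,\qquad w(p,a,u)=\langle\mu(p),a\rangle .$$
The stack $[T/G]$ descends to a stack $\cT$ over $\cG$, and $w$ descends to a function on $\cT$. For a stack $\cZ$ over $\cT$ we write
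$$\textstyle\int\cZ=[\cZ_{w=0}]-[\cZ_{w=1}]\in\Mot(k).$$

We compute this for $[T^{\gamma\ge0}/P_\gamma]$. The fibers of the natural morphism $\Grad_n(\cG)\to\Filt_n(\cG)$ parametrize splittings of a filtration. They are torsors under unipotent groups, hence affine spaces. So by (\ref{aff}) we may replace $P_\gamma$ by $L_\gamma$, at the cost of a factor $\LL^{\dim L_\gamma-\dim P_\gamma}$.

A vector of $V^{\gamma\ge0}$ lies in $V_\nil$ if and only if its limit does. Therefore $[T^{\gamma\ge0}/L_\gamma]$ is a vector bundle over $[V_\nil^\gamma/L_\gamma]$ with fiber
$$V^{\gamma>0}\oplus\mathrm{Lie}(P_\gamma)\oplus U^{\gamma\ge0}.$$
By invariance, $w$ restricts on the fiber over $p_0$ to the linear form $\langle\mu(p_0),a_0\rangle$, where $a_0$ is the weight zero part of $a$. Since $\mu(p_0)$ has weight zero, this form vanishes if and only if $\mu(p_0)=0$. Where it does not vanish, the loci $w=0$ and $w=1$ cancel by (\ref{aff}). Hence
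$$\textstyle\int[T^{\gamma\ge0}/P_\gamma]=\LL^{dj_0+\dim L_\gamma+\dim V^{\gamma>0}}\,[N^\gamma/L_\gamma].$$
As $V$ is symplectic, $\dim V^{\gamma>0}=\frac12(\dim V-\dim V^\gamma)$. Comparing with (\ref{bx}), we get
\begin{equation}\label{alt}
\LL^{\frac12\dim V}\,b_x=\sum_{n\ge0}(-1)^n\textstyle\int\Filt_n(\cT).
\end{equation}

\Step{3}{Cancellation.}
A pair $(p,a)$ is a representation, on the spaces $U_s$, of the Ext quiver with one loop added at each vertex. The element $u$ is a collection of vectors in this representation. Let $\langle u\rangle$ be the subrepresentation which they generate. The stack $\Filt_n(\cT)$ parametrizes triples $(p,a,u)$ together with a chain of subrepresentations
$$\langle u\rangle\subset F_0\subsetneq F_1\subsetneq\dots\subsetneq F_n=(U_s)_s .$$
A collection of subspaces of the $U_s$ is the same as a direct summand of $E$, regarded as a subobject. So these notions are defined over $k$.

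Stratify $\cT$ by the dimension of $\langle u\rangle$. Over each stratum, inserting $\langle u\rangle$ at the beginning of the chain is an isomorphism from the locus $F_0\ne\langle u\rangle$ in $\Filt_n(\cT)$ to the locus $F_0=\langle u\rangle$ in $\Filt_{n+1}(\cT)$. Thus all terms in (\ref{alt}) cancel, except for the locus $F_0=\langle u\rangle$ in $\Filt_0(\cT)=\cT$. This is the open substack $\cT^\circ$ on which $u$ generates the representation. Its stabilizers are trivial, so it is an algebraic space of finite type over $k$. Therefore
$$b_x=\LL^{-\frac12\dim V}\bigl([\cT^\circ_{w=0}]-[\cT^\circ_{w=1}]\bigr)$$
lies in the image of $K(\Var/k)[\LL^{-1}]$. \qed

\begin{thebibliography}{99}
\small
\bibitem{Al} J.~Alper. Good moduli spaces for Artin stacks. \emph{Ann. Inst. Fourier} 63, 2013.
\bibitem{AHR} J.~Alper, J.~Hall and D.~Rydh. The \'etale local structure of algebraic stacks. arXiv:1912.06162.
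\bibitem{AHH} J.~Alper, D.~Halpern-Leistner and J.~Heinloth. Existence of moduli spaces for algebraic stacks. \emph{Invent. Math.} 234, 2023.
\bibitem{AS} E.~Arbarello and G.~Sacc\`a. Singularities of Bridgeland moduli spaces for K3 categories: an update. arXiv:2307.07789.
\bibitem{BLM} A.~Bayer, M.~Lahoz, E.~Macr\`\i, H.~Nuer, A.~Perry and P.~Stellari. Stability conditions in families. \emph{Publ. Math. IH\'ES} 133, 2021.
\bibitem{BM} A.~Bayer and E.~Macr\`\i. MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones, Lagrangian fibrations. \emph{Invent. Math.} 198, 2014.
\bibitem{BBS} K.~Behrend, J.~Bryan and B.~Szendr\H{o}i. Motivic degree zero Donaldson--Thomas invariants. \emph{Invent. Math.} 192, 2013.
\bibitem{Br} T.~Bridgeland. Stability conditions on K3 surfaces. \emph{Duke Math. J.} 141, 2008.
\bibitem{CB} W.~Crawley-Boevey. Normality of Marsden--Weinstein reductions for representations of quivers. \emph{Math. Ann.} 325, 2003.
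\bibitem{CBV} W.~Crawley-Boevey and M.~Van den Bergh. Absolutely indecomposable representations and Kac--Moody Lie algebras, with an appendix by H.~Nakajima. \emph{Invent. Math.} 155, 2004.
\bibitem{Da} B.~Davison. Purity and 2-Calabi--Yau categories. arXiv:2106.07692.
\bibitem{DHKSV} B.~Davison, L.~Hennecart, T.~Kinjo, O.~Schiffmann and E.~Vasserot. Hecke operators on symplectic surfaces and $\chi$-independence. arXiv:2607.01355.
\bibitem{DHS} B.~Davison, L.~Hennecart and S.~Schlegel Mejia. BPS algebras and generalised Kac--Moody algebras from 2-Calabi--Yau categories. arXiv:2303.12592.
\bibitem{Ek} T.~Ekedahl. The Grothendieck group of algebraic stacks. In \emph{Perspectives on four decades of algebraic geometry, Vol.~1}, Progr. Math. 351, 2025.
\bibitem{ER} J.~Engel and M.~Reineke. Smooth models of quiver moduli. \emph{Math. Z.} 262, 2009.
\bibitem{HR} J.~Hall and D.~Rydh. Coherent Tannaka duality and algebraicity of Hom-stacks. \emph{Algebra Number Theory} 13, 2019.
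\bibitem{HL} D.~Halpern-Leistner. On the structure of instability in moduli theory. arXiv:1411.0627.
\bibitem{HaL} B.~Hassett and K.-W.~Lai. Cremona transformations and derived equivalences of K3 surfaces. \emph{Compos. Math.} 154, 2018.
\bibitem{Hu} D.~Huybrechts. Compact hyperk\"ahler manifolds: basic results. \emph{Invent. Math.} 135, 1999.
\bibitem{IMOU} A.~Ito, M.~Miura, S.~Okawa and K.~Ueda. Derived equivalence and Grothendieck ring of varieties: the case of K3 surfaces of degree 12 and abelian varieties. \emph{Selecta Math.} 26, 2020.
\bibitem{Jo4} D.~Joyce. Configurations in abelian categories IV. Invariants and changing stability conditions. \emph{Adv. Math.} 217, 2008.
\bibitem{Jo5} D.~Joyce. Motivic invariants of Artin stacks and `stack functions'. \emph{Q. J. Math.} 58, 2007.
\bibitem{JS} D.~Joyce and Y.~Song. A theory of generalized Donaldson--Thomas invariants. \emph{Mem. Amer. Math. Soc.} 217, 2012.
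\bibitem{Ki} A.~King. Moduli of representations of finite-dimensional algebras. \emph{Q. J. Math.} 45, 1994.
\bibitem{LL} M.~Larsen and V.~Lunts. Motivic measures and stable birational geometry. \emph{Mosc. Math. J.} 3, 2003.
\bibitem{LMB} G.~Laumon and L.~Moret-Bailly. \emph{Champs alg\'ebriques}. Springer, 2000.
\bibitem{Lu} D.~Luna. Slices \'etales. \emph{M\'em. Soc. Math. France} 33, 1973.
\bibitem{Ma} E.~Markman. A survey of Torelli and monodromy results for holomorphic-symplectic varieties. In \emph{Complex and differential geometry}, Springer, 2011.
\bibitem{MT} D.~Maulik and R.~P.~Thomas. Sheaf counting on local K3 surfaces. \emph{Pure Appl. Math. Q.} 14, 2018.
\bibitem{NS} J.~Nicaise and E.~Shinder. The motivic nearby fiber and degeneration of stable rationality. \emph{Invent. Math.} 217, 2019.
\bibitem{To} Y.~Toda. Moduli stacks and invariants of semistable objects on K3 surfaces. \emph{Adv. Math.} 217, 2008. arXiv:math/0703590.
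\bibitem{Wy} D.~Wyss. Motivic classes of Nakajima quiver varieties. arXiv:1603.03200.
\end{thebibliography}

\end{document}
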